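# Mixed interval graphs with bounded length ratio: obstructions and linear-time recognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shuchat, Shull, Trenk and West, and independently Joos, characterized the intersection graphs of open, closed and half-open intervals of length 1. The best known recognition algorithm is quadratic. We extend the characterization to lengths in [1,k] for every integer k, and recognize these classes in time O(n+m), uniformly in k. For lengths in [1,p/q] we prove a "unit = strict" theorem and give an O(m+qn) algorithm. In the original case k=1, our linear-time algorithm returns either a representation or a forbidden subgraph.

## 1. Introduction

A *representation* of a finite graph assigns to each vertex a bounded real interval of positive length, so that two vertices are adjacent exactly when their intervals meet. The intervals may be open, closed or half-open. For α≥1, let 𝓜(α) be the class of graphs having a representation with all lengths in [1,α]. Graphs have n vertices and m edges.

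### Previous results

For closed intervals, Roberts [12] showed that the unit interval graphs are the K₁,₃-free interval graphs. By Fishburn's theorem [5], closed intervals with lengths in [1,k] give exactly the K_{1,k+2}-free interval graphs. Fishburn and Graham [6] studied other ratios. Mixing endpoint types enlarges the class for every integer k, since K_{1,k+2}∈𝓜(k).

The class 𝓜(1) was determined by Shuchat, Shull, Trenk and West [13] and by Joos [7], following [4, 11]. The main theorem of [13] says that the following are equivalent for a twin-free interval graph G:

- G∈𝓜(1);
- G has a *strict* representation, in which nested intervals have the same endpoints;
- G has no induced subgraph in an explicit infinite list 𝓕, recalled in Section 7.

The proof in [13] gives a quadratic algorithm, which Talon and Kratochvíl [14] extended to O(n²) recognition. This is still the bound quoted in [9] and, in 2026, in [3]. I know of no earlier characterization or recognition algorithm for 𝓜(α) with rational α>1.

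### New results

Throughout, *clique* means maximal clique. A *clique order* lists the cliques so that those containing any given vertex are consecutive. The *span* of a vertex set is the set of cliques that meet it. The span of a connected set is consecutive in every clique order.

Fix an integer k≥1. Let P be the vertex set of an induced path, and let S be an independent subset of its closed neighbourhood N[P].

- The pair (P,S) is *overfull* if |S|=k|P|+3.
- It is *tight* if |S|=k|P|+2. We then call P a *tight path*.
- A clique is *pinched* if it meets P and misses S for some tight pair (P,S).

A representation is *k-strict* if, whenever k of its intervals have pairwise disjoint interiors and lie in the closure of one of its intervals B, their closures cover B. For k=1 this is strictness as in [13], with nesting read for closures as in the proof there.

**Theorem 1.** *For every integer k≥1 and every interval graph G, the following are equivalent.*

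1. *G∈𝓜(k).*
2. *G has a k-strict representation.*
3. *G contains none of the following:*
   - **(O1)** *an overfull pair;*
   - **(O2)** *two tight paths whose spans share exactly two cliques;*
   - **(O3)** *two pinched cliques that are consecutive in some clique order;*
   - **(O4)** *two tight paths, possibly equal, such that in every clique order the second or second-to-last clique of one of their spans is pinched.*

*Moreover, every interval graph that is a minimal forbidden induced subgraph for 𝓜(k) consists either of an overfull pair, or of at most two tight pairs and O(k²) further vertices.*

The last statement gives the shape of the minimal forbidden graphs. For k≥2 I do not list them individually.

The choice of clique order matters for k≥2, even for connected twin-free graphs. For example, join one vertex to all of P₄∪2K₁. The result lies in 𝓜(2), but the P₄ must be placed between the two pendant vertices.

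Now let α=p/q≥1 be in lowest terms. Call a representation *α-strict* if the following holds. Whenever A₁,…,A_f,B₁,…,B_b are intervals of it, repetitions allowed, with 1≤b≤q, f≥αb and

$$\sum_i \mathbf 1_{A_i}\le\sum_j \mathbf 1_{B_j}\quad\text{outside a finite set},$$

then f=αb and the two sums agree outside a finite set. For q=1 this is equivalent to the definition above.

**Theorem 2.** *Let α=p/q≥1.*

(a) *A graph lies in 𝓜(α) if and only if it has an α-strict representation.*

(b) *In O(m+qn) time one can decide whether a graph lies in 𝓜(α) and, if so, construct a representation with lengths in [1,α]. For integer α the time is O(n+m), with an absolute constant.*

Arithmetic operations have unit cost.

**Theorem 3.** *In O(n+m) time one can find, for any graph G, one of the following: a representation by unit intervals; a minimal non-interval induced subgraph; or an induced member of 𝓕 in the graph obtained by keeping one vertex from each class of twins.*

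Difference constraints are a standard tool for interval lengths; see [2] and the work of Isaak cited there. The shortening argument in Section 3 is in the spirit of Fishburn's picycles [5]. Dynamic programming on PQ-trees was used for a related problem in [8].

## 2. A system of inequalities

Fix a clique order K₁,…,K_c. A vertex v lies in K_{l(v)},…,K_{r(v)}. We say it *starts* at K_{l(v)} and *ends* at K_{r(v)}. By maximality, some vertex starts and some vertex ends at each clique. Consider the system

$$y_0\le x_1\le y_1\le\dots\le x_c\le y_c,$$

$$y_{r(v)}-y_{l(v)-1}\ge 1,\qquad x_{r(v)}-x_{l(v)}\le\alpha\qquad(v\in V(G)).$$

A solution is *separated* if x₁<…<x_c.

**Lemma 4.** *G∈𝓜(α) if and only if the system of some clique order has a separated solution.*

*Proof.* Take a representation with lengths in [1,α]. For each clique choose a point common to its intervals. By maximality this point lies in no other interval. The points are therefore distinct, and listing them as x₁<…<x_c gives a clique order.

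Let y₀ be the least left endpoint, and let y_i be the greatest right endpoint of a vertex ending at K_i. A vertex starting at K_{i+1} has its left endpoint in [y_i,x_{i+1}]. So the variables interlace, and

$$[x_{l(v)},x_{r(v)}]\subseteq I(v)\subseteq[y_{l(v)-1},y_{r(v)}].$$

This gives the remaining inequalities.

Conversely, given a separated solution, put

$$J(v)=[x_{l(v)},x_{r(v)}]\cup(y_{l(v)-1},y_{r(v)}).$$

This is an interval of length at least 1. If r(u)<l(v), then J(u)∩J(v)=∅, by interlacing and x_{r(u)}<x_{l(v)}. Choose an interval I(v) of length max(1, x_{r(v)}−x_{l(v)}) with [x_{l(v)},x_{r(v)}]⊆I(v)⊆J(v). These intervals represent G. ∎

Encode an inequality t≥s+w as an arc s→t of weight w. There are three kinds of arcs:

- *steps* y_{i−1}→x_i and x_i→y_i, of weight 0;
- *forward arcs* y_{l(v)−1}→y_{r(v)}, of weight 1;
- *backward arcs* x_{r(v)}→x_{l(v)}, for l(v)<r(v), of weight −α.

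We view the nodes as ordered y₀,x₁,y₁,…,y_c from left to right. The system is feasible exactly when no closed walk has positive weight.

In a feasible system, call an arc *rigid* if its inequality is an equality in every solution. Equivalently, its weight cannot be increased without losing feasibility, that is, it lies on a closed walk of weight 0. Averaging solutions gives one in which all non-rigid inequalities are strict.

*Gap i*, for 1≤i<c, consists of the steps x_i→y_i→x_{i+1}. It is *collapsed* if both are rigid. Thus a separated solution exists exactly when the system is feasible and no gap is collapsed.

## 3. Strict representations

*Proof of Theorem 2(a).* If all lengths lie in [1,α], integrating the inequality in the definition gives f≤∑|A_i|≤∑|B_j|≤αb≤f. So the representation is α-strict.

Conversely, take an α-strict representation and form a new digraph on its set of endpoints. For each interval with endpoints s<t, add a forward arc s→t of weight 1 and a backward arc t→s of weight −α. Call these arcs *letters*. For all endpoints s<t, add a *strict arc* s→t of weight 0. A closed walk is *bad* if it has positive weight, or has weight 0 and uses a strict arc.

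Suppose no walk is bad. Then the strict arcs can be given a small positive weight without creating a positive cycle. A solution of the resulting system moves the endpoints, preserving their order and their coincidences, so that all lengths lie in [1,α]. Keeping the endpoint types preserves the graph.

It remains to exclude bad walks. Take one with the fewest letters, say f forward and b backward. Then b≥1 and f≥αb. Also f<αb+1, since otherwise a forward arc could be replaced by a strict arc.

Suppose b>q, so that f+b>p+q. Consider the windows of p+q cyclically consecutive letters. The average number of backward letters in a window is

$$\frac{(p+q)b}{f+b}=q-\frac{qf-pb}{f+b}\in(q-1,q].$$

The counts in successive windows differ by at most one, so some window has exactly q backward letters. It gives a subwalk of weight 0, say from s to t.

- If s<t, replace the subwalk by a strict arc.
- If t<s, close the subwalk with a strict arc.
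- If s=t, split the walk into two closed walks, one of which is bad.

Each case gives a bad walk with fewer letters. Hence b≤q.

Let A_i and B_j be the intervals of the forward and backward letters. A closed walk crosses each non-endpoint equally often in both directions. So ∑**1**_{B_j}−∑**1**_{A_i} counts the strict arcs of the walk passing over that point. By α-strictness, f=αb and the walk has no strict arc. It is therefore not bad, a contradiction. ∎

## 4. Choosing the clique order

We use the theorem of Booth and Lueker [1]. In O(n+m) time one can test whether G is an interval graph and, if so, build its *PQ-tree*. The leaves are the cliques. A P-node has at least two children, which may be permuted freely. A Q-node has at least three children, whose order may only be reversed. The resulting leaf orders are exactly the clique orders. Complete graphs are trivial, so assume c≥2.

Identify a node with its set of leaves. A nonempty set that is consecutive in every clique order is a node or a union of consecutive children of a Q-node. To see this, take the lowest node containing the set, and reverse or permute its children.

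Two sets *overlap* if they meet and neither contains the other. A run K_i,…,K_j with i<j is a *block* if no vertex span overlaps it. Equivalently, reversing the run gives another clique order. In particular:

- Internal nodes, and runs of at least two children of a P-node, are blocks. Reversals of these blocks connect all clique orders.
- A run of at least two, but not all, children of a Q-node is not a block.

A vertex ending at the first clique of a block, or starting at its last clique, is *private*: it lies in only one clique.

Call a clique *inner* if it is a child of a Q-node other than the first or last, and *outer* otherwise. In every order, an outer clique is first or last in some block. Hence it contains a private vertex.

Call a vertex *taut* if it has a backward arc and this arc is rigid.

**Lemma 5.** *Feasibility does not depend on the clique order. If the system is feasible, then:*

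(a) *The set of taut vertices does not depend on the order.*

(b) *For an inner clique, whether its step facing a given neighbouring sibling is rigid does not depend on the order.*

(c) *For an outer clique K_i, the step x_i→y_i is rigid exactly when a taut vertex starts at K_i. Symmetrically, y_{i−1}→x_i is rigid exactly when a taut vertex ends there.*

*Proof.* Take a solution and a block K_i,…,K_j of one of the two kinds listed above. Private vertices give y_i−y_{i−1}≥1 and y_j−y_{j−1}≥1. Raise x_i to y_i and lower x_j to y_{j−1}. This increases no difference x_{r(v)}−x_{l(v)}, so we still have a solution.

Now reflect x_i,y_i,…,y_{j−1},x_j by t↦y_i+y_{j−1}−t. We claim that this solves the system with the block reversed. The constraints of a vertex whose span contains or misses the block are unchanged. For a vertex inside the block, the constraints are reflected, except for a lower bound involving y_{i−1} or y_j. Such a bound follows from the two inequalities given by the private vertices.

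So feasibility is preserved, and so is slack in each upper bound. An inner clique is neither K_i nor K_j, so the lengths of its two steps are preserved too. Since reversals can be undone, (a) and (b) follow.

For (c), note that y_i−y_{i−1}≥1. Suppose no taut vertex starts at K_i, and take a solution with all non-rigid inequalities strict. If x_i=y_i, we can lower x_i slightly, so the step is not rigid.

Suppose a taut vertex v starts at K_i. Then K_i is not last in a block, so it is first in one. In any solution we may therefore raise x_i to y_i. Since v is taut, x_i already equals y_i. ∎

**Lemma 6.** *For a given clique order and α=p/q, in O(qn) time one can decide feasibility and, if the system is feasible, find the rigid arcs and a solution with all other inequalities strict.*

*Proof.* Multiply the weights by q, making them 0, q and −p. There are O(n) nodes and arcs. Insert the nodes from left to right, maintaining integer labels φ.

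The first node gets label 0. Each later node t gets the *initial label* β(t), the maximum of φ(s)+w over arcs s→t of weight w from earlier nodes. After each insertion, raise labels along violated arcs between inserted nodes until no such arc remains. This is done by scanning the outgoing arcs of a node whenever its label is created or raised. Every label is the weight of a walk from y₀.

We claim that in a feasible system every walk from y₀ to t has weight at most β(t)+q. This is clear for t=y₀, with β(y₀)=0. Otherwise, consider the first arc of the walk that reaches t or a node to its right.

- The part before this arc has weight at most β(t), since all arcs among earlier nodes were satisfied when t was inserted.
- The arc itself has weight at most q.
- The rest has weight at most 0, since steps complete it to a closed walk.

So we may stop and report infeasibility as soon as a label exceeds β(t)+q. Each node is then scanned at most q+1 times.

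Suppose we obtain a solution φ. Compute the strong components of the digraph of arcs that hold with equality. An equality arc inside a component lies on a closed walk of weight 0, so it is rigid. Number the components topologically by τ∈{0,…,2c}. Then φ+τ/(2c+1) is a solution in which every other inequality is strict. Finally divide by q. ∎

*Proof of Theorem 2(b).* Build the PQ-tree and apply Lemma 6 to any clique order. Reject if G is not an interval graph or the system is infeasible. Otherwise we know the data in Lemma 5(a,b), and we seek an order with no collapsed gap.

Call the left end of a node N *loaded* if a taut vertex whose span contains N starts at the first clique of N. Define this symmetrically for the right end. The root has both ends loaded if some taut vertex is universal, and neither otherwise. A child of N is loaded in two ways:

- The first child inherits the left load of N, and the last child inherits the right load.
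- A taut vertex whose span is a child or a run of children of N loads the two ends of that run.

Loads of the second kind are found by climbing the tree from the ends of each taut span. This takes time proportional to the total size of the spans, which is O(n+m).

By Lemma 5(c), the gap between two consecutive children is not collapsed if either child is internal. Indeed, no taut vertex starts at the last clique of a block or ends at its first clique. If both children are leaves, Lemma 5(b,c) decides from the known data and their loads whether the gap is collapsed. Removing loads never creates a collapsed gap.

Working upwards, we decide for each node N, and each of its four possible pairs of loads, whether N can be arranged with no collapsed gap inside. For a leaf the answer is yes. For a Q-node, or a P-node with two children, we try both directions.

For a larger P-node, no gap between children is collapsed. Such a gap would require a leaf child loaded on the left directly followed by one loaded on the right, and these would have to be the first and last children. So we check that every child can be arranged with its loads of the second kind. We then look for two distinct children that can also take the left and the right load of N, respectively.

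Each node takes time linear in its number of children. If the root fails, reject. Otherwise recover a suitable order, apply Lemma 6 to it, and construct the intervals as in Lemma 4. ∎

## 5. Integer ratios in a fixed order

From now on α=k is an integer. A clique order has a *clash* at gap i if both of the following hold:

- K_i is pinched or is first in the span of a tight path;
- K_{i+1} is pinched or is last in the span of a tight path.

A nonempty closed walk in the digraph of Section 2 alternates between *descents* (maximal runs of backward arcs) and *ascents* (maximal runs of other arcs). Call it *elementary* if it has exactly one descent.

**Proposition 7.** *For a fixed clique order, the following are equivalent.*

(a) *There is a separated solution.*

(b) *There is no overfull pair and no clash.*

(c) *No elementary walk has positive weight, and there is no gap each of whose two steps lies on an elementary walk of weight 0.*

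*Proof.* **(a)⇒(b).** Fix a separated solution. Let (P,S) be tight or overfull, with P spanning K_l,…,K_r. List S from left to right as s₀,…,s_{h+1}, so that h≥k|P|. Then l<l(s₁) and r(s_h)<r. Hence the forward arcs of s₁,…,s_h, together with steps, form a walk from x_l to x_r.

Since P is connected, x_r−x_l≤k|P|. So h=k|P|, and every step of this walk has length zero. In particular the pair is not overfull, x_l=y_l, and y_{r−1}=x_r.

If K_l missed S, then l(s₁)≥l+2, which would force x_l=x_{l+1}. So K_l meets S, and likewise K_r does. Every clique K_i pinched by (P,S) therefore has l<i<r and y_{i−1}=x_i=y_i. A clash at gap i would now give x_i=x_{i+1}.

**(b)⇒(c).** Consider an elementary walk whose descent goes from x_r to x_l. The vertices giving its backward arcs form an induced path P. Let S consist of the vertices giving its h forward arcs, a vertex ending at K_l, and a vertex starting at K_r. This is an independent subset of N[P] of size h+2. So the weight h−k|P| is at most 0.

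If the weight is 0, then (P,S) is tight, and each x_i visited in the interior of the ascent belongs to a pinched clique. So a gap as in (c) would be a clash.

**(c)⇒(a).** We use the following operation.

*Shortcut.* Suppose a closed walk with at least two descents contains an ascent A from x_a to x_r, followed by a descent D from x_r to x_l, where a≤l. Delete D, the following step x_l→y_l, and all arcs of A that end to the right of y_l. Reconnect to y_l by steps. The result has one descent fewer.

We check that the weight does not decrease. Let D have t arcs. The forward arcs of A that start at or after y_l can be completed by steps and D to an elementary walk. So there are at most kt of them. At most one further forward arc is deleted, namely one jumping over y_l. If there is such an arc, that elementary walk uses both steps of gap l. By (c) its weight is then at most −1. In either case at most kt forward arcs are deleted, as required.

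The *mirror shortcut* applies to a descent from x_r to x_l followed by an ascent that ends at or after x_r. It deletes the descent, the preceding step y_{r−1}→x_r, and the arcs of the ascent that start to the left of y_{r−1}.

In a closed walk with at least two descents, the shortcut applies to a descent whose left end is rightmost. By induction, no closed walk has positive weight. So the system is feasible; fix a solution φ.

It remains to show that every rigid step e lies on an elementary walk of weight 0, since then (c) excludes collapsed gaps. Choose a closed walk of weight 0 through e with the fewest descents, and write it as

$$A_0,D_1,A_1,\dots,A_{h-1},D_h,\qquad e\in A_0,$$

where D_j goes from x_{r_j} to x_{l_j}. All its arcs hold with equality under φ, so the values of φ along it differ by integers. Suppose h≥2.

*Each A_j with j≥1 lies entirely on one side of e.* Otherwise A_j passes over e. It raises φ by 0 or 1 at each arc, so it contains a node s with the same value as the two ends of e. If s is at or before the tail of e, join s to e by steps. If s is at or after the head of e, join e to s by steps. This gives a closed walk of weight 0 through e with j or h−j descents, contradicting minimality.

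*We have l₁>…>l_h and r₁>…>r_h.* If l_j≤l_{j+1}, apply the shortcut to A_j,D_{j+1}. The deleted steps all lie between the ends of A_j, so e survives. The new walk has weight at least 0, hence exactly 0, contradicting minimality. The mirror shortcut excludes r_{j+1}≥r_j.

If A₁ lies to the right of e, then e ends at or before x_{l₁}. The shortcut applied to A₀,D₁ then keeps e. If A₁ lies to the left of e, then e starts at or after x_{r₂}, and so at or after x_{r_h}. The mirror shortcut applied to D_h,A₀ then keeps e. Both cases contradict minimality, so h=1. ∎

## 6. Proof of Theorem 1

The equivalence of (1) and (2) is Theorem 2(a). By Lemma 4 and Proposition 7, an interval graph lies in 𝓜(k) exactly when it has no overfull pair and some clique order has no clash. In particular, an overfull pair induces a graph outside 𝓜(k). **For the rest of this section, assume that G has no overfull pair.**

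**Lemma 8.** *Suppose K_{i+1} is pinched, and K_i is pinched or first in the span of a tight path. Then they are consecutive children of a Q-node, and hence consecutive in every clique order.*

*Proof.* A pinched clique has no private vertex, since adding one to S would give an overfull pair. So K_{i+1} is inner, and K_i is the last clique of its preceding sibling. Under either hypothesis, a non-private vertex starts at K_i. Thus K_i is not last in a block, and that sibling is the leaf K_i. ∎

### 6.1 The four obstructions

The span of a tight path has at least three cliques. So two such spans share exactly two cliques if and only if one starts at some K_i and the other ends at K_{i+1}. Hence (O2) gives a clash in every order. So does (O3), by Lemma 8, and so does (O4), by definition. This proves (1)⇒(3).

Conversely, suppose G∉𝓜(k) and G contains neither (O2) nor (O3). We find (O4). We may assume that G is connected. Every order has a clash, and every clash consists of an extreme (first or last) clique of a tight span and its pinched neighbour in that span.

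**Case 1: span(P)⊊span(v) for some tight pair (P,S) and some vertex v.** Then S⊆N[v], so |S|=k+2 and ({v},S) is tight. In any order, span(v) extends beyond span(P), say to the left. All members of S except the first then start at index at least l(v)+2. Replace the first member by a vertex ending at K_{l(v)}. The new pair pinches K_{l(v)+1}. So the path {v} gives (O4).

**Case 2: there is no such containment.** If G has a universal vertex, every tight path spans all cliques, and any one of them gives (O4). In this situation let M be the root, and assign one tight pair to both of its ends.

Otherwise, by connectivity, the root is a Q-node and each of its children is properly contained in a vertex span. So every tight span is a run of at least two children of the root. Fix the direction of the root. *Mark* the left end of a child if a tight span starts there, and the right end if one ends there.

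For an internal child, whether there is a clash at a marked end depends only on the arrangement of that child. For a leaf child it depends on no arrangement, by Lemma 8. The children can be arranged independently. Hence some child M has a clash at a marked end in every arrangement.

If M is internal, assign to each marked end a tight pair that marks it. If M is a leaf, do this for just one end that has a clash. The one or two assigned paths give (O4). This proves (3)⇒(1).

### 6.2 The minimal forbidden subgraphs

Let G∉𝓜(k). We construct a set U, consisting of at most two tight pairs and O(k²) further vertices, such that every clique order of H=G[U] has a clash.

Identify each clique of H with a fixed clique of G containing it. Spans and clique orders of G then restrict to H. To *keep* a clique K means to put into U a vertex starting at K and a vertex ending at K. Since K is the only clique containing both, it becomes a clique of H. A tight pair inside U remains tight and still pinches the kept cliques that it pinched in G.

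For (O2) or (O3), take the two tight pairs and keep the two cliques. In Case 1, take P∪S∪{v} and keep a clique of span(v)∖span(P). The same obstruction then occurs in H.

In Case 2, start with the assigned pairs. Recall that M lies within the span of one vertex.

**Two tools.** Consider a run of at least two cliques, or of at least two children of a Q-node. A *link* for it is a set of vertices whose spans cross all boundaries between consecutive terms, each member crossing at least one. A link is connected. If the run lies within one vertex span, an inclusion-minimal link has at most 2k+4 members. Indeed, alternate members form an independent set in the closed neighbourhood of that vertex.

Next, let a Q-node have children C₁,…,C_h, and let s<h. Let u>s be maximal such that every boundary within C_{s+1},…,C_u is crossed by a vertex whose span misses C_s. Then:

> **(Q)** Unless (s,u)=(1,h), we have s>1, and some vertex span contains C_{s−1}∪C_s and misses C_u.

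Indeed, C_s∪…∪C_u is not a block, so some vertex span overlaps it. By maximality of u, that span cannot extend past it on the right.

**Step 1: control the extreme cliques of M.** Call M *terminal*. Recursively, all children of a terminal P-node, and the two end children of a terminal Q-node, are terminal.

If M is internal, its terminal leaves are outer and so contain private vertices. Hence there are at most k+2 terminal leaves and at most k+1 terminal internal nodes. Keep all terminal leaves.

For each terminal Q-node, (Q) with s=1 and its mirror image give links with spans C₂∪…∪C_h and C₁∪…∪C_{h−1}. Add minimal such links, and keep a clique of C₂. The two spans overlap in H. So in every order of H, one extreme clique of this node lies in C₁ and the other in C_h.

If M is a P-node, also add, for each internal child C, a minimal link with span exactly C. Such a link exists. Otherwise some gap of C is crossed by no vertex with span inside C. Place another child directly after C. The cliques from that gap to the end of this child then form a block whose reversal splits C, which is impossible. With these links, each child of M is consecutive in every order of H.

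Descending the tree, we see that in every order of H the extreme cliques of M are terminal leaves. If M is internal, they lie in different children of M. **They are therefore also the extreme cliques of some arrangement of M in G.** This step adds O(k²) vertices.

**Step 2: attach M to the assigned paths.** We ensure the following in every order of H.

> **(∗)** If both ends are assigned, each extreme clique of M is extreme in the span of an assigned path. If only one end is assigned, some extreme clique of the assigned span lies in M.

This is automatic when M is the root. If M is a child with both ends assigned, the two spans intersect exactly in M. It then suffices to keep a clique in each of their two differences.

Suppose only one end is assigned. By symmetry, M=C_s and span(P)=C_s∪…∪C_t, where t>s and the C_i are the children of the root. Define u as in (Q).

The links below use vertices whose spans miss M. Each needs only O(k) vertices outside P. To see this, let a∈P be the vertex meeting M that reaches farthest right. The boundaries of span(P) beyond span(a) are already crossed by vertices of P whose spans miss M.

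If u≥max(t,s+2), add a link for C_{s+1},…,C_{max(t,s+2)}. Its span is always consecutive, contains span(P)∖M, and misses M. This gives (∗).

Otherwise u<t or u=t=s+1, and (Q) supplies a vertex z. Add z, and keep a clique in each of C_{s−1} and C_u. In H the spans of z and P overlap, so span(z) contains an extreme clique K of span(P). If u=s+1, then K∈M.

If u>s+1, also add a link Z for C_{s+1},…,C_u. Suppose K∉M. Then span(Z) contains both K and a clique of span(P)∖span(z). It therefore contains span(P)∩span(z), and hence M, a contradiction. So (∗) holds.

**Step 3: preserve the pinched neighbours.** If M is a leaf, keep the pinched clique in its clash and add a tight pair pinching it. This is only the second pair used.

If M is internal, keep each pinched clique K′ that is the neighbouring sibling of a terminal leaf. There are at most k+2 of these. Let (P′,S′) pinch K′, and let (P,S) be an assigned pair. The spans of both paths contain M. Let X be the set of vertices whose span is a proper subset of M.

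Neither S nor S′ has a member whose span contains M. Such a member could be replaced by private vertices of two terminal leaves, giving an overfull pair. So S∖X and S′∖X have no neighbours in X, and both S∩X and S′∩X are maximum independent sets of G[X]. Therefore

$$\bigl(P,\ (S\setminus X)\cup(S'\cap X)\bigr)$$

is tight and pinches K′. Add the at most k+2 vertices of S′∩X. This step also adds O(k²) vertices.

**Conclusion.** Take any order of H. By Step 1, some arrangement of M in G puts the clique or cliques given by (∗) at the assigned ends. By the choice of M, one of them, say K, then clashes with a pinched neighbour K′. By Step 3, K′ is a pinched clique of H.

Apply Lemma 8 to the restriction of this order of G to H. It shows that K and K′ are consecutive in every order of H. In the given order, K is extreme in an assigned span, and that span contains K′. So the given order has a clash. Hence H∉𝓜(k), which completes the proof of Theorem 1. ∎

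## 7. Certificates for k=1

For j≥0, let H_j have vertices w,a₀,b₀,…,a_j,b_j. Its edges are wa₀, all a_ib_i, and a_{i−1}a_i and a_{i−1}b_i for 1≤i≤j. Up to notation, the list 𝓕 of [7, 13] consists of the following graphs, for j,h≥0:

- K*₂,₃: an edge completely joined to three independent vertices;
- R_j: H_j with two pendant vertices added at a_j;
- A_j: H_j with a path t,s,z completely joined to a_j, and the edge tb_j;
- B_j: H_j with a triangle completely joined to a_j;
- T_{j,h}: H_j and a primed copy of H_h, with the edges a_ja′_h, a_jb′_h and b_ja′_h.

A twin-free graph in 𝓜(1) has no induced member of 𝓕 [7, 13]. So the outputs of Theorem 3 are valid certificates. The proof below also rederives the converse from Proposition 7.

*Proof of Theorem 3.* If G is not an interval graph, the algorithm of Lindzey and McConnell [10] finds a minimal non-interval induced subgraph in linear time. Otherwise fix a clique order. Twins are vertices with equal spans, so they can be removed by bucket sorting and later given equal intervals.

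A *right ladder* is a sequence of *rungs* (a₀,b₀),…,(a_j,b_j) with

$$l(a_0)<l(b_0),\qquad r(b_i)<r(a_i)\ \ (i\ge0),\qquad l(a_i)=l(b_i)=r(a_{i-1})\ \ (i\ge1).$$

It *ends at* r(a_j). Together with a vertex w such that r(w)=l(a₀), it induces H_j. A rung is *loose* if r(b_i)≤r(a_i)−2. Left ladders are defined symmetrically. A *crossing* consists of a right ladder ending at some i+1 and a left ladder ending at i, neither having a loose rung.

One can find a loose rung or a crossing, if either exists, in O(n) time. For each i, precompute a vertex with least r among those with l=i, and one among those with l>i. Sweep i upwards. For each vertex a starting at i, test the latter candidate as the partner of a in a first rung. If a recorded ladder ends at i, also test the former as its partner in a next rung. Record one ladder for each end by a pointer, and stop at the first loose rung. Then repeat from the right.

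**Neither occurs.** We verify Proposition 7(c). Take an elementary walk. List the vertices of its backward arcs as a₁,…,a_t and those of its forward arcs as u₁,…,u_h, both from left to right. Suppose h≥t.

We claim, for j≤t, that r(u_j)≥r(a_j)−1, with equality only if a right ladder ends at r(a_j). We have l(u₁)>l(a₁). For j>1, induction gives l(u_j)≥l(a_j), with equality only if a right ladder ends there. So if r(u_j)<r(a_j), then (a_j,u_j) starts or extends a ladder. This rung is not loose, which proves the claim.

It follows that h=t and that a right ladder ends at r(a_t). Symmetrically, l(u_j)≤l(a_j)+1, with equality only if a left ladder ends at l(a_j), and a left ladder ends at l(a₁).

If the ascent visits x_i in its interior, then r(u_j)<i<l(u_{j+1}) for some j. This forces i=r(a_j)=l(a_{j+1}), and ladders of both kinds end at i. So a gap as in Proposition 7(c) would give a crossing. Hence G∈𝓜(1), and Theorem 2(b) supplies a representation.

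**A crossing occurs.** Let the last rungs be (a_j,b_j) and (a′_h,b′_h). Then r(a_j)=l(b′_h)=i+1 and r(b_j)=l(a′_h)=i. If l(a_j)<i and r(a′_h)>i+1, the two ladders with w and w′ induce T_{j,h}.

Otherwise, by symmetry, l(a_j)=i, and so j≥1. If a′_h≠a_j, the triangle a_j,b_j,a′_h gives B_{j−1}.

If a′_h=a_j, then h≥1. The graph H_j continues through the pairs (a′_{h−1},b′_h),…,(a′₀,b′₁), and b′₀ and w′ are pendant at a′₀. This is an induced R_{j+h}: apart from a_j, all unprimed vertices end at or before i, and all primed vertices start after i.

**A loose rung occurs.** Let (a_j,b_j) be the first loose rung of, say, a right ladder, and put i=r(a_j). Choose t,s,z with r(t)=l(s)=i−1 and l(z)=i.

If r(s)=i−1, then s and z give R_j. If l(t)>r(b_j), then t and z give R_j. Otherwise b_j,t,s,z is an induced path, and there are four cases.

- If l(t)>l(a_j), we obtain A_j.
- If j=0 and l(t)≤l(a₀), then a₀,t,w,b₀,s induce K*₂,₃.
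- If j≥1 and l(t)=l(a_j), the triangle a_j,b_j,t gives B_{j−1}.
- If j≥1 and l(t)<l(a_j), then (t,b_j) is a left ladder with one rung. If it is loose, apply the mirror image of the analysis for j=0. If not, it forms a crossing with the first j rungs of the right ladder.

Every case takes linear time. ∎
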